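\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\V{{\cal V}}
\def\D{\Delta}
\def\Om{\Omega}
\def\om{\omega}
\def\Tr{\mathrm{Tr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}
\title{\bf Nuclearity Implies the Trace Class Condition\\ in Chiral Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz, D'Antoni and Longo derived Buchholz-Wichmann nuclearity from the trace class condition $\Tr(e^{-tL_0})<\infty$ and asked about the converse. We prove the converse for every local M\"obius covariant net. The nuclearity index and the vacuum character bound each other, up to a square and a universal rescaling of the temperature. Moreover, a single split inclusion of local algebras makes the character converge at low temperature. The proofs rest on a Bekenstein bound that holds for all states of a chiral net, localized or not. We also construct KMS states for the translations from nuclearity alone, with no condition on the growth of the index.
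\end{abstract}

\section{Introduction}

The density of states of a chiral conformal field theory can be measured globally or locally. The global measure is the character of the conformal Hamiltonian,
\[
Z(t)\equiv\Tr(e^{-tL_0}),
\]
and the {\em trace class condition} asks that it be finite for all $t>0$. The local measure is the nuclear norm of the Buchholz-Wichmann map \cite{BW}
\[
\Phi_I(\beta):X\in\A(I)\mapsto e^{-\beta H}X\Om\in\H ,
\]
where $I\subset\mathbb R$ is an interval of length $d_I$ and $H$ generates the translations. By dilation covariance $\|\Phi_I(\beta)\|_1=\nu(d_I/\beta)$ for a single function $\nu$.

Buchholz, D'Antoni and Longo \cite{BDL} showed that the trace class condition heads a chain of implications, which passes through $L^2$-nuclearity, modular nuclearity and Buchholz-Wichmann nuclearity and ends with conformal nuclearity. They left open whether one can go back. The difficulty is that an eigenvector of $L_0$ is spread over the whole circle, and might be nearly orthogonal to all vectors $X\Om$ with $X$ in the unit ball of a given local algebra.

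For diffeomorphism covariant nets much has been learned since. The split property is automatic \cite{MTW}, locally normal KMS states exist \cite{CLTW}, and Henriques and Tener have recently proved that the trace class condition always holds \cite{HT}. These results use the diffeomorphisms in an essential way. They do not apply in the M\"obius covariant setting of \cite{BDL}, where the trace class condition can fail.

We shall show that, for a local M\"obius covariant net, {\em all five conditions are equivalent} (Theorem \ref{equiv}). Quantitatively, there are universal constants $C,c>0$ with
\begin{equation}\label{intro1}
Z(C/x)^{1/2}\leq\nu(x)\leq Z(c/x),\qquad x\geq1
\end{equation}
(Theorem \ref{quant}). The right inequality is from \cite{BDL}. The left one shows that it gives the correct order of growth; to our knowledge this is new for diffeomorphism covariant nets as well. We also reverse the derivation of the distal split property in \cite{BDL}: {\em some inclusion $\A(I_1)\subset\A(I_2)$ is split if and only if $Z(t)<\infty$ for some $t$} (Theorem \ref{split}). In particular, the split property forces the eigenspaces of $L_0$ to be finite dimensional.

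The basic tool is the inequality
\begin{equation}\label{intro2}
S_{\A(I)}(\rho\|\om)\leq\pi d_I\,\Tr(\rho H)
\end{equation}
for the relative entropy with respect to the vacuum, valid for {\em every} density matrix $\rho$. Longo \cite{L} proved a bound with the same constant, in any spacetime dimension, for vector states localized in the region. Hollands and Longo \cite{HL} allowed more general states, at the price of a term measuring the deviation from the vacuum outside the region. In the chiral case no such term is needed. The reason is that a local perturbation of the modular dynamics cannot affect observables that are moving away from it. The same observation lets us replace any state by a strictly localized one with the same entropy and comparable energy.

Our last result concerns thermal states. In \cite{BDL} these are obtained from the theorem of Buchholz and Junglas \cite{BJ}, assuming that $\log Z(t)$ grows at most like a power of $1/t$. We remove the growth assumption from both theorems (Theorem \ref{kms}).

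Section \ref{S2} contains the proof of \eqref{intro2} and Section \ref{S3} the equivalence of the five conditions. The localization of states occupies Section \ref{S4} and is applied in Section \ref{S5}. Thermal states are treated in Section \ref{S6}.

\section{An operator inequality for half-sided translations}\label{S2}

\subsection{Perturbed vacuum vectors}

Let $M$ be a von Neumann algebra with cyclic and separating unit vector $\Om$, vector state $\om$, and modular objects $\D,J$. We write $\om_\xi=(\xi,\cdot\,\xi)$, and identify a density matrix with its state. For cyclic and separating $\xi,\eta$, the relative modular operator is fixed by $\|\D_{\xi,\eta}^{1/2}X\eta\|=\|X^*\xi\|$, $X\in M$. The one for $M'$ is $\D'_{\xi,\eta}=\D_{\eta,\xi}^{-1}$. Araki's relative entropy $S_M(\varphi\|\om)$ increases with $M$, and is convex and weakly lower semicontinuous in $\varphi$ \cite{OP}.

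For $V=V^*\in M$ put $\Om_V\equiv e^{(\log\D+V)/2}\Om$ and $c_M(V)\equiv\log\|\Om_V\|^2$, and let $\om_V$ be the normalized state of $\Om_V$. We use the following facts from Araki's perturbation theory \cite{A1,A2,DJP,OP}. The vector $\Om_V$ is cyclic and separating, $J\Om_V=\Om_V$, and
\begin{gather}
\log\D_{\Om_V,\Om}=\log\D+V,\qquad(\log\D+V-JVJ)\Om_V=0,\label{P1}\\
c_M(V)=\sup\nolimits_\varphi\{\varphi(V)-S_M(\varphi\|\om)\},\label{P2}\\
\om_V(W)\leq c_M(V+W)-c_M(V)\leq\log\om_V(e^W),\qquad W=W^*\in M.\label{P3}
\end{gather}
The supremum is over normal states.

\begin{Lemma}\label{upstream}
Assume that the only $\D^{is}$-invariant vectors are the multiples of $\Om$. Let $P$ be a von Neumann algebra with $\Om$ separating, such that $\D^{is}P\D^{-is}\subset P$ for all $s\leq0$, or for all $s\geq0$. If $Q=Q^*\in P'$ and $\xi$ is a unit vector with $(\log\D+Q)\xi=0$, then $\om_\xi=\om$ on $P$.
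\end{Lemma}
\begin{proof}
Write $Y_s\equiv\D^{is}Y\D^{-is}$ and $L\equiv\log\D+Q$, and let $s$ have the given sign. By the Dyson expansion, $e^{isL}\D^{-is}$ lies in the algebra generated by the $Q_u$ with $u$ between $0$ and $s$. For $Y\in P$ these commute with $Y_s$, because $Y_{s-u}\in P$. Hence $e^{isL}Ye^{-isL}=Y_s$, and $\om_\xi(Y)=\om_\xi(Y_s)$.

The Ces\`aro means of $Y_s$ are bounded and lie in $P$. Applied to $\Om$ they converge to $\om(Y)\Om$, by the mean ergodic theorem. As $\Om$ is cyclic for $P'$, they converge strongly to $\om(Y)1$.
\end{proof}

\subsection{Relative entropy and energy}

Suppose now that $H\geq0$ is selfadjoint, $\ker H=\mathbb C\Om$, and $M_t\equiv e^{itH}Me^{-itH}\subset M$ for $t\geq0$. Let $\D_t$ be the modular operator of $M_t$. Borchers' theorem \cite{B} gives
\begin{equation}\label{Bor}
\D_t^{is}H\D_t^{-is}=e^{-2\pi s}H,\qquad JHJ=H .
\end{equation}
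So $\D^{is}$ and $e^{itH}$ generate a representation of the $ax+b$ group. Its smooth vectors form a core $\cal D$ for $H$, and on $\cal D$ we have
\begin{equation}\label{diff}
\log\D_b-\log\D_a=2\pi(b-a)H .
\end{equation}
If $\xi$ is $\D_a^{is}$-invariant, then $\|e^{itH}\xi-\xi\|=\|e^{ie^{-2\pi s}tH}\xi-\xi\|\to0$ as $s\to\infty$. Thus $\xi\in\mathbb C\Om$, as Lemma \ref{upstream} requires.

Fix $a<b$ and put $N\equiv M_a\cap M_b'$.

\begin{Prop}\label{opineq}
For $V=V^*\in N$ we have, as quadratic forms,
\[
2V\leq2\pi(b-a)H+c_{M_a}(V)+c_{M_b'}(V).
\]
\end{Prop}
\begin{proof}
Let $\xi$ and $\eta$ be the vectors $\Om_V$ for $M_a$ and for $M_b'$ respectively. By \eqref{Bor}, the modular group of $M_a$ maps $M_b$ into itself for $s\leq0$, and that of $M_b'$ maps $M_a'$ into itself for $s\geq0$. By \eqref{P1} and Lemma \ref{upstream},
\[
\om_\xi=\|\xi\|^2\om\ \text{ on }M_b,\qquad\om_\eta=\|\eta\|^2\om\ \text{ on }M_a'.
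\]
The second identity gives $\eta=w\Om$ with $w\in M_a$ and $\|w\|=\|\eta\|$.

Let $A$ be the operator $\D_{\xi,\Om}$ of $M_a$ and $B$ the operator $\D_{\Om,\eta}$ of $M_b$. By \eqref{P1},
\[
\log A=\log\D_a+V,\qquad\log B=\log\D_b-V .
\]
For $X\in M_b$ we have $Xw\in M_a$, so
\[
\|A^{1/2}X\eta\|=\|w^*X^*\xi\|\leq\|\eta\|\,\|X^*\xi\|=\|\eta\|\,\|\xi\|\,\|X^*\Om\|=\|\eta\|\,\|\xi\|\,\|B^{1/2}X\eta\| .
\]
Since $M_b\eta$ is a core for $B^{1/2}$, it follows that $A\leq\|\xi\|^2\|\eta\|^2B$. The logarithm is operator monotone, as one sees from $\log\lambda=\int_0^\infty\big((1+u)^{-1}-(\lambda+u)^{-1}\big){\rm d}u$. Therefore
\[
\log\D_a+V\leq\log\D_b-V+\log\|\xi\|^2+\log\|\eta\|^2
\]
as forms on $\cal D$. Now use \eqref{diff} and the core property of $\cal D$.
\end{proof}

\begin{Thm}\label{bek}
For every density matrix $\rho$ on $\H$,
\[
S_N(\rho\|\om)\leq\pi(b-a)\Tr(\rho H).
\]
\end{Thm}
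\begin{proof}
Define $c_N$ by the right side of \eqref{P2}, with $N$ in place of $M$. Monotonicity of the relative entropy shows that $c_{M_a}(V)$ and $c_{M_b'}(V)$ are both at most $c_N(V)$. By Proposition \ref{opineq},
\[
\rho(V)-c_N(V)\leq\pi(b-a)\Tr(\rho H).
\]
A convex, lower semicontinuous function equals its double Legendre transform. So the supremum of the left side over $V$ is $S_N(\rho\|\om)$.
\end{proof}

\section{Closing the chain of nuclearity conditions}\label{S3}

From now on $\A$ is a non-trivial {\em local M\"obius covariant net} on $S^1$. Thus $\A$ is isotone and local, and is covariant under a positive energy unitary representation $U$ of ${\rm PSL}(2,\mathbb R)$. The invariant unit vector $\Om$ is unique up to a phase and cyclic for the net. Then $\Om$ is cyclic and separating for each $\A(I)$, and Haag duality $\A(I)'=\A(I')$ holds. The modular group and conjugation of $\A(I)$ implement the dilations and the reflection associated with $I$ \cite{BGL}.

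We pass to the real line by $x=\tan(\theta/2)$, and write $\tau_t\equiv{\rm Ad}\,e^{itH}$. We have $\ker H=\mathbb C\Om$ and $2L_0=H+H'$, where $H'\geq0$ is the conjugate of $H$ by the rotation by $\pi$. The domain $D(L_0)$ is $U$-invariant. Each generator $K$ of $U$ satisfies $\|K\psi\|\leq C_K\|(L_0+1)\psi\|$ on it, and $U(g)L_0U(g)^*\leq C_gL_0$ as forms. These constants do not depend on the net.

Theorem \ref{bek} with $M=\A(0,\infty)$ gives \eqref{intro2}. An arc $I$ of angle $|I|$ can be rotated to $(-r,r)$ with $r=\tan(|I|/4)$. As $H\leq2L_0$, we get
\begin{equation}\label{bekL}
S_{\A(I)}(\rho\|\om)\leq4\pi\tan(|I|/4)\,\Tr(\rho L_0).
\end{equation}

Recall the conditions considered in \cite[Sect.~6]{BDL}. Each is required for all $s,\beta>0$, $0<\lambda<1/2$, and all intervals $I\Subset\tilde I$, bounded in the case of $\Phi_I$.
\begin{itemize}
\item {\em Trace class condition}: $Z(s)<\infty$.
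\item {\em $L^2$-nuclearity}: $\D_{\tilde I}^\lambda\D_I^{-\lambda}$ is of trace class.
\item {\em Modular nuclearity}: $X\in\A(I)\mapsto\D_{\tilde I}^\lambda X\Om$ is nuclear.
\item {\em Buchholz-Wichmann nuclearity}: $\Phi_I(\beta)$ is nuclear.
\item {\em Conformal nuclearity}: $\Psi_I(s):X\in\A(I)\mapsto e^{-sL_0}X\Om$ is nuclear.
\end{itemize}
It is proved there that each condition implies the next. The last step comes from a factorization, with a contraction $B$:
\begin{equation}\label{fact}
\Psi_I(s)=B\,\Phi_I(\tanh(s/2)).
\end{equation}

\subsection{Overlap with local vectors}

Set $\varepsilon(I)\equiv2\pi\cot(|I|/4)$. This tends to zero as $I$ exhausts the circle.

\begin{Lemma}\label{overlap}
For every unit vector $\psi$ of finite energy,
\[
\sup\{|(\psi,X\Om)|:X\in\A(I),\ \|X\|\leq1\}\geq e^{-\varepsilon(I)(\psi,L_0\psi)} .
\]
\end{Lemma}
\begin{proof}
Let $\psi_+$ represent $\om_\psi|_{\A(I')}$ in the natural cone of $\A(I')$. Then $\psi=v\psi_+$, where $v\in\A(I)$ is a partial isometry and $v^*v\psi_+=\psi_+$. With the relative modular operator of $\A(I')$, Jensen's inequality gives
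\[
(\psi,v\Om)=(\psi_+,\Om)=(\psi_+,\D_{\Om,\psi_+}^{1/2}\psi_+)\geq\exp\big(-\tfrac12S_{\A(I')}(\om_\psi\|\om)\big).
\]
Apply \eqref{bekL} to $I'$.
\end{proof}

\subsection{Conformal nuclearity $\Rightarrow$ Trace class condition}

Let $\H_{\leq n}$ be the spectral subspace of $L_0$ for $[0,n]$, and put $\lambda_k\equiv\min\{n:\dim\H_{\leq n}\geq k\}$. Then $Z(t)=\sum_ke^{-t\lambda_k}$. Both sides are infinite if some eigenspace is infinite dimensional. The approximation numbers of a linear map $\Theta$ are $a_k(\Theta)\equiv\inf\{\|\Theta-F\|:{\rm rank}\,F<k\}$.

\begin{Prop}\label{ak}
For all $I$, $s>0$ and $k\geq1$,
\begin{equation}\label{akeq}
e^{-(s+\varepsilon(I))\lambda_k}\leq a_k(\Psi_I(s))\leq e^{-s\lambda_k}.
\end{equation}
Consequently
\begin{equation}\label{conf}
Z\big(2s+2\varepsilon(I)\big)^{1/2}\leq\|\Psi_I(s)\|_1\leq Z(s).
\end{equation}
\end{Prop}
\begin{proof}
For the upper bound in \eqref{akeq}, compose $\Psi_I(s)$ with the spectral projection of $L_0$ for $[0,\lambda_k)$, which has rank less than $k$.

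For the lower bound let ${\rm rank}\,F<k$. There is a unit vector $\chi\in\H_{\leq\lambda_k}$ orthogonal to the range of $F$, so
\[
\|\Psi_I(s)-F\|\geq\sup\nolimits_{\|X\|\leq1}|(e^{-sL_0}\chi,X\Om)| .
\]
The vector $e^{-sL_0}\chi$ lies in $\H_{\leq\lambda_k}$ and has norm at least $e^{-s\lambda_k}$. Apply Lemma \ref{overlap} to its normalization.

The upper bound in \eqref{conf} is clear. For the lower one, write $\Psi_I(s)=\sum_jf_j(\cdot)y_j$ with $\|f_j\|=\|y_j\|$, and put $m\equiv\sum_j\|y_j\|^2$. This factors $\Psi_I(s)$ through $\ell^2$, as a map of norm at most $m^{1/2}$ followed by an operator of Hilbert-Schmidt norm $m^{1/2}$. Hence $\sum_ka_k(\Psi_I(s))^2\leq m^2$. Take the infimum over $m$ and use \eqref{akeq}.
\end{proof}

\begin{Thm}\label{equiv}
For a local M\"obius covariant net we have
\begin{gather*}
\text{\rm Trace class condition}\ \Leftrightarrow\ L^2\text{\rm-nuclearity}\ \Leftrightarrow\ \text{\rm Modular nuclearity}\\
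\Leftrightarrow\ \text{\rm Buchholz-Wichmann nuclearity}\ \Leftrightarrow\ \text{\rm Conformal nuclearity}.
\end{gather*}
\end{Thm}
\begin{proof}
The implications from left to right are those of \cite{BDL}. Assume conformal nuclearity and let $t>0$. Choose $s$ and $I$ with $2s+2\varepsilon(I)\leq t$. Then $Z(t)<\infty$ by \eqref{conf}.
\end{proof}

\begin{Cor}\label{finite}
The eigenspaces of $L_0$ are finite dimensional in each of the following cases: one map $\Psi_I(s)$ is compact; one map $\Phi_I(\beta)$ is compact; one inclusion $\A(I_1)\subset\A(I_2)$, $I_1\Subset I_2$, is split.
\end{Cor}
\begin{proof}
If $\Psi_I(s)$ is compact, then $a_k\to0$, so $\lambda_k\to\infty$ by \eqref{akeq}. The second case reduces to the first by \eqref{fact}, after a dilation making $\beta<1$.

In the third case rotate $I_2$ to a bounded interval of $\mathbb R$. The map $X\in\A(I_1)\mapsto\D_{I_2}^\lambda X\Om$ is compact for $0<\lambda<1/4$ \cite{BDL1}. The operator $e^{-\beta H}\D_{I_2}^{-\lambda}$ is bounded for $\beta=d_{I_2}\tan2\pi\lambda$ \cite[Prop.~4.1]{BDL}. So $\Phi_{I_1}(\beta)$ is compact.
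\end{proof}

\section{Localizing states of finite energy}\label{S4}

The estimate \eqref{conf} is sharp only for intervals that nearly fill the circle. To obtain \eqref{intro1} we shall instead modify a given state, so that it equals the vacuum on a fixed interval. In this section $L_0$ is assumed to have finite dimensional eigenspaces.

\subsection{Energy of a perturbed vacuum}

Let $\V$ be the real vector space of selfadjoint $V$ that belong to $\A(I_0)$ for some $I_0\Subset(1,2)$, and for which $g\mapsto U(g)VU(g)^*$ is smooth in norm. By smearing, the unit ball of $\V$ is $\sigma$-weakly dense in the selfadjoint unit ball of $\A(1,2)$. Put
\[
M_x\equiv\A(x,\infty),\qquad c_V(x)\equiv c_{M_x}(V),\qquad G_0\equiv S^1\setminus[-4,4].
\]
Note that $G_0$ contains the point at infinity.

\begin{Lemma}\label{virial}
Let $V\in\V$, $-1\leq x\leq0$, and let $\xi$ be the normalized vector $\Om_V$ of $M_x$. Then $\om_\xi=\om$ on $\A(G_0)$, $\xi\in D(L_0)$, the function $c_V$ is differentiable at $x$, and
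\[
c_V'(x)=\pi(\xi,H\xi),\qquad(\xi,L_0\xi)\leq9(\xi,H\xi).
\]
\end{Lemma}
\begin{proof}
Let $\D,J$ belong to $M_x$, and put $Q\equiv V-JVJ$ and $L\equiv\log\D+Q$. Then $L\xi=0$. As $J$ implements $t\mapsto2x-t$, we have $Q\in\A(-4,4)=\A(G_0)'$. For $s\leq0$, $\D^{is}$ implements an expansion about $x$, which maps $G_0$ into itself. The first claim follows from Lemma \ref{upstream}.

Write $\dot V\equiv i[H,V]$. By \eqref{Bor}, $B\equiv i[H,Q]=\dot V+J\dot VJ$, and $Q_s\equiv\D^{is}Q\D^{-is}$ satisfies $i[H,Q_s]=e^{2\pi s}\D^{is}B\D^{-is}$. The unitaries $\Gamma_s\equiv e^{isL}\D^{-is}$ solve $\frac{\rm d}{{\rm d}s}\Gamma_s=i\Gamma_sQ_s$. By the Dyson expansion they preserve $D(H)$, and
\[
\tfrac{\rm d}{{\rm d}s}\Gamma_sH\Gamma_s^*=-e^{2\pi s}e^{isL}Be^{-isL}.
\]
Therefore
\begin{equation}\label{HL}
e^{isL}He^{-isL}=e^{-2\pi s}H-\int_0^se^{-2\pi(s-u)}e^{iuL}Be^{-iuL}{\rm d}u .
\end{equation}
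For $s>0$ the integral has norm at most $\|B\|/2\pi$. Since $e^{isL}\xi=\xi$, Duhamel's formula gives
\[
\|e^{itH}\xi-\xi\|\leq\|e^{ie^{-2\pi s}tH}\xi-\xi\|+|t|\,\|B\|/2\pi .
\]
Letting $s\to\infty$ we see that $\xi\in D(H)$. Taking the expectation of \eqref{HL} in $\xi$, and using $J\xi=\xi$, we then find
\[
2\pi(\xi,H\xi)=-(\xi,B\xi)=-2(\xi,\dot V\xi).
\]
On the other hand $c_V(x)=c_{M_0}(\tau_{-x}(V))$, so $c_V'(x)=-(\xi,\dot V\xi)$ by \eqref{P3}. This proves the formula for $c_V'$.

The generator $\tau_x(H')$ satisfies \eqref{Bor} with $s$ replaced by $-s$. The same argument, with $s\to-\infty$, puts $\xi$ in its domain. As $H+\tau_x(H')$ has closure $2\tau_x(L_0)$, we get $\xi\in D(L_0)$.

Finally, the first claim gives $\xi=w\Om$ with $w\in\A(-4,4)$ an isometry. So the modular operator $\tilde\D$ of $\A(-4,4)$ satisfies $\|\tilde\D^{1/2}\xi\|=\|w^*\Om\|\leq1$. By Jensen's inequality $(\xi,\log\tilde\D\,\xi)\leq0$. Since $-\log\tilde\D=\pi(4H-H'/4)$ on $D(L_0)$, this means $(\xi,H'\xi)\leq16(\xi,H\xi)$.
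\end{proof}

\noindent{\it Remark.} The formula for $c_V'$ is a Legendre dual relative of the relation between energy and the derivative of relative entropy due to Ceyhan and Faulkner \cite{CF}. We do not use their theorem.

\subsection{Vector states}

\begin{Prop}\label{pure}
For each interval $I$ there are an interval $G\subset I'$ and a constant $C$, both independent of the net, with the following property. If $\rho$ is a density matrix with $E\equiv\Tr(\rho L_0)<\infty$, there is a unit vector $\xi$ such that
\[
\om_\xi=\rho\ \text{ on }\A(I),\qquad\om_\xi=\om\ \text{ on }\A(G),\qquad(\xi,L_0\xi)\leq CE .
\]
\end{Prop}
\begin{proof}
By M\"obius covariance we may take $I=(1,2)$ and $G=G_0$. We may also assume $E>0$, since otherwise $\rho=\om$. By \eqref{bekL}, $S_{M_{-1}}(\rho\|\om)\leq\kappa E$ with a universal $\kappa$. On $[-1,0]\times\V$ consider
\[
F(x,V)\equiv\rho(V)-c_V(x)+2\kappa Ex .
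\]
By \eqref{P2}, $F(x,V)\leq\kappa E(1+2x)$. So $F$ is bounded above and $F(-1,V)\leq-\kappa E$, while $F(0,0)=0$.

Let $0<\epsilon<\min(1,\kappa E)$. Choose $(x,V)$ with $F(x,V)\geq\sup F-\epsilon$, and such that $x$ maximizes $F(\cdot,V)$. Then $x>-1$, so $c_V'(x)\leq2\kappa E$. The vector $\xi_\epsilon$ of Lemma \ref{virial} thus gives the vacuum on $\A(G_0)$ and has $(\xi_\epsilon,L_0\xi_\epsilon)\leq6\kappa E$.

For $W\in\V$ with $\|W\|\leq1$ we have $F(x,V+\sqrt\epsilon\,W)\leq F(x,V)+\epsilon$. By \eqref{P3} and the bound $e^u\leq1+u+u^2$ for $|u|\leq1$,
\[
\sqrt\epsilon\,\rho(W)\leq\log\om_{\xi_\epsilon}(e^{\sqrt\epsilon\,W})+\epsilon\leq\sqrt\epsilon\,\om_{\xi_\epsilon}(W)+2\epsilon .
\]
Hence $\|(\rho-\om_{\xi_\epsilon})|_{\A(I)}\|\leq2\sqrt\epsilon$. As $L_0$ has compact resolvent, the unit vectors of energy at most $6\kappa E$ form a norm compact set. Let $\xi$ be a limit point of $\xi_\epsilon$ as $\epsilon\to0$.
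\end{proof}

\subsection{Mixed states}

\begin{Thm}\label{loc}
For each interval $G$ there is a constant $C_G$, independent of the net, with the following property. If $\rho$ is a density matrix with $\Tr(\rho L_0)<\infty$, there is a density matrix $\rho'$ with the same non-zero eigenvalues, counted with multiplicity, such that
\[
\rho'=\om\ \text{ on }\A(G),\qquad\Tr(\rho'L_0)\leq C_G\Tr(\rho L_0).
\]
\end{Thm}
\begin{proof}
By covariance it is enough to treat one interval $G$. Fix $G_1\Subset G_2$. Proposition \ref{pure} gives a vector $\chi$ with $\om_\chi=\rho$ on $\A(G_2)$. Applied again, to $\om_\chi$ and $G_1'$, it gives an interval $G\subset G_1$ and a vector $\xi$ with
\[
\om_\xi=\om_\chi\ \text{ on }\A(G_1'),\qquad\om_\xi=\om\ \text{ on }\A(G).
\]
The energies of $\chi$ and $\xi$ are bounded by universal multiples of $\Tr(\rho L_0)$.

There is a partial isometry $w\in\A(G_1)$ with $w\chi=\xi$ and $w^*\xi=\chi$. Put $\rho'\equiv w\rho w^*$. As $\rho(w^*w)=\om_\chi(w^*w)=1$, $w$ is isometric on the support of $\rho$, so the eigenvalues are preserved. For $Y\in\A(G)$ we have $\rho'(Y)=\om_\chi(w^*Yw)=\om(Y)$.

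It remains to compute the energy. Put $R_t\equiv e^{itL_0}$ and $Y_t\equiv w^*R_twR_t^*$. For small $t$, $Y_t$ belongs to $\A(G_2)$. For any state $\varphi$,
\begin{equation}\label{expand}
\varphi(w^*R_tw)=\varphi(Y_t)+\varphi(R_t)-1+\varphi\big((Y_t-1)(R_t-1)\big).
\end{equation}
A state of finite energy has $\varphi(|R_t-1|^2)=o(t)$, by dominated convergence. Moreover, for both $\varphi=\rho$ and $\varphi=\om_\chi$,
\[
\varphi\big((Y_t-1)(Y_t-1)^*\big)^{1/2}=\|w^*R_t^*\xi-R_t^*\chi\|\leq\|R_t^*\xi-\xi\|+\|R_t^*\chi-\chi\|=o(|t|^{1/2}).
\]
So the last term in \eqref{expand} is $o(t)$ for both states, while $\varphi(Y_t)$ is the same for both. Subtracting, we get
\[
f(t)\equiv\rho'(R_t)=\rho(R_t)+\om_\xi(R_t)-\om_\chi(R_t)+o(t).
\]
Thus $f$ is differentiable at $0$. Now let $\epsilon\to0$ in the identity
\[
\Tr\big(\rho'L_0(1+\epsilon^2L_0^2)^{-1}\big)=\epsilon^{-1}\int_0^\infty e^{-u}\,{\rm Im}f(\epsilon u)\,{\rm d}u .
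\]
We obtain $\Tr(\rho'L_0)={\rm Im}f'(0)=\Tr(\rho L_0)+(\xi,L_0\xi)-(\chi,L_0\chi)$, which gives the bound.
\end{proof}

\section{Estimating the character}\label{S5}

Let $\rho=\sum_jp_j|\psi_j\rangle\langle\psi_j|$, with the $\psi_j$ orthonormal, and suppose that $\rho=\om$ on $\A(I)'$. The formula $X_jY\Om\equiv\sqrt{p_j}\,Y\psi_j$, $Y\in\A(I)'$, defines operators with
\begin{equation}\label{column}
X_j\in\A(I),\qquad X_j\Om=\sqrt{p_j}\,\psi_j,\qquad\sum\nolimits_jX_j^*X_j\leq1 .
\end{equation}
We write $S(\rho)\equiv-\sum_jp_j\log p_j$.

\subsection{Comparison with the nuclearity index}

\begin{Lemma}\label{free}
Let $I\subset\mathbb R$ be bounded. If $\rho=\om$ on $\A(I)'$ and $\Tr(\rho H)<\infty$, then
\[
S(\rho)\leq2\beta\,\Tr(\rho H)+2\log\|\Phi_I(\beta)\|_1,\qquad\beta>0 .
\]
\end{Lemma}
\begin{proof}
Let $\Phi_I(\beta)=\sum_kf_k(\cdot)y_k$. The polar decomposition of a bounded functional gives $|f(X)|^2\leq\|f\|\cdot|f|(X^*X)$. So $\sum_j|f_k(X_j)|^2\leq\|f_k\|^2$ by \eqref{column}. With $E_j\equiv(\psi_j,H\psi_j)$, the inequalities of Jensen, Cauchy-Schwarz and Bessel give
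\[
\sum_j\sqrt{p_j}\,e^{-\beta E_j}\leq\sum_j(\psi_j,\Phi_I(\beta)X_j)\leq\sum_k\|f_k\|\,\|y_k\| .
\]
By concavity, the logarithm of the left side is at least
\[
\sum_jp_j\log\big(p_j^{-1/2}e^{-\beta E_j}\big)=\tfrac12S(\rho)-\beta\Tr(\rho H).\qedhere
\]
\end{proof}

\begin{Thm}\label{quant}
There are universal constants $C,c>0$ such that $Z(C/x)\leq\nu(x)^2$ for all $x>0$, and $\nu(x)\leq Z(c/x)$ for $x\geq1$. In particular, for every $\alpha>0$,
\[
\log Z(t)=O(t^{-\alpha})\ \text{ as }t\to0^+\quad\Longleftrightarrow\quad\log\nu(x)=O(x^\alpha)\ \text{ as }x\to\infty .
\]
\end{Thm}
\begin{proof}
In \cite[Sect.~6.2]{BDL} it is shown that, for $I_0\Subset I$ and $0<\lambda<1/4$,
\[
\|\Phi_{I_0}(d_I\tan2\pi\lambda)\|_1\leq Z\big(2\sinh^{-1}(\ell'\sin2\pi\lambda)\big),
\]
where $\ell'>0$ depends only on the two intervals. Fixing $I_0=(-1,1)$ and $I=(-2,2)$ gives the second inequality.

For the first, assume $\nu(x)<\infty$, and take $I=(-1,1)$, $\beta=2/x$, $G=I'$. By Corollary \ref{finite}, Theorem \ref{loc} applies. With Lemma \ref{free} and $H\leq2L_0$ it gives
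\[
S(\rho)=S(\rho')\leq4\beta C_G\Tr(\rho L_0)+2\log\nu(x)
\]
for all $\rho$ of finite energy. Put $t=4\beta C_G=8C_G/x$, and let $\rho$ be the Gibbs state of $L_0$ on $\H_{\leq n}$ at inverse temperature $t$. Then $\log\Tr_{\H_{\leq n}}(e^{-tL_0})\leq2\log\nu(x)$. Let $n\to\infty$.
\end{proof}

\subsection{From the split property to the trace class condition}

\begin{Thm}\label{split}
Suppose that $\A(I_1)\subset\A(I_2)$ is split for some $I_1\Subset I_2$. Then $Z(t)<\infty$ for $t>t_0$, where $t_0$ depends only on the two intervals. Hence $\A$ has a split inclusion of this kind if and only if $Z(t)<\infty$ for some $t$.
\end{Thm}
\begin{proof}
The ``if'' part is \cite[Cor.~6.4]{BDL}. So assume that the inclusion is split. By \cite{DL} there is a unit vector $\eta$, cyclic for $\A(I_1)'\cap\A(I_2)$, with
\[
(\eta,XY\eta)=\om(X)\om(Y),\qquad X\in\A(I_1),\ Y\in\A(I_2)'.
\]
Fix $B\in\A(I_1)'\cap\A(I_2)$ with $\|B\eta-\Om\|\leq1/4$.

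By Corollary \ref{finite}, $D\equiv\dim\H_{\leq n}$ is finite. Apply Theorem \ref{loc}, with $G=I_1'$, to the normalized projection onto $\H_{\leq n}$. We obtain $\rho'=D^{-1}\sum_{j=1}^D|\psi_j\rangle\langle\psi_j|$ with $\Tr(\rho'L_0)\leq C_Gn$. Let $X_j\in\A(I_1)$ be the associated operators \eqref{column}. For $Y\in\A(I_2)'$,
\[
(X_i\eta,YX_j\eta)=\om(X_i^*X_j)\om(Y)=D^{-1}\delta_{ij}\,\om(Y).
\]
Therefore $X_j\eta=D^{-1/2}v_j\Om$, where the $v_j\in\A(I_2)$ are isometries with orthogonal ranges.

Put $\theta_j\equiv X_jB\eta=D^{-1/2}Bv_j\Om$, and let $\D$ be the modular operator of $\A(I_2)$. Then
\[
\sum_j\|\theta_j-D^{-1/2}\psi_j\|^2\leq\frac1{16},\qquad\sum_j\|\D^{1/2}\theta_j\|^2=\frac1D\sum_j\|v_j^*B^*\Om\|^2\leq\frac{\|B\|^2}D .
\]
Let $P$ be the spectral projection of $\D$ for $[16\|B\|^2/D,\infty)$. The second estimate gives $\sum_j\|P\theta_j\|^2\leq1/16$, and the first then gives $\rho'(P)\leq1/4$. Consequently
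\[
\tfrac34\log\big(D/16\|B\|^2\big)\leq\Tr(\rho'|\log\D|).
\]
Now $K\equiv\log\D$ is a generator of $U$, so $K^2\leq C_K^2(L_0+1)^2$. As the square root is operator monotone, $|K|\leq C_K(L_0+1)$. We conclude that $\log\dim\H_{\leq n}\leq t_0n+{\rm const}$, with $t_0=\frac43C_KC_G$.
\end{proof}

If $\A$ has the split property we may fix the two intervals once and for all. The character then converges below a temperature that is the same for all such nets.

\section{KMS states without a growth condition}\label{S6}

As in \cite[Sect.~7]{BDL}, let $\mathfrak A$ be the C$^*$-algebra of elements with norm continuous $\tau$-orbit in the norm closure of $\bigcup_I\A(I)$, where $I\subset\mathbb R$ is bounded. The strictly local elements with smooth orbit form a $^*$-subalgebra $\mathfrak D$. It is dense, as one sees by smearing.

Like Buchholz and Junglas, we take a limit of strictly localized states. We select them by minimizing the free energy, in the spirit of \cite{AS}, and recover the KMS condition from passivity, following an idea of Pusz and Woronowicz \cite{PW}.

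\begin{Thm}\label{kms}
Let $\beta>0$. If $\Phi_I(\beta/2)$ is nuclear for every bounded interval $I$, then $\mathfrak A$ has a $\beta$-KMS state for $\tau$. In particular, the trace class condition implies that KMS states exist at every temperature.
\end{Thm}
\begin{proof}
{\it Part 1.} Let ${\cal S}_m$ be the set of density matrices with $\Tr(\rho H)<\infty$ that agree with $\om$ on $\A(-m,m)'$. By Lemma \ref{free}, $S(\rho)-\beta\Tr(\rho H)$ is bounded above on ${\cal S}_m$. Choose $\rho_m\in{\cal S}_m$ within $1/m$ of the supremum. Let $\varphi$ be a weak$^*$ limit point of the $\rho_m$ on $\mathfrak A$.

{\it Part 2.} Add a two-level system with Hamiltonian $h={\rm diag}(0,\epsilon)$, $\epsilon\in\mathbb R$, and Gibbs state $\gamma$ at inverse temperature $\beta$. Put $\hat H\equiv H\otimes1+1\otimes h$. Let $A=A^*\in\mathfrak D\otimes M_2$ and $u\equiv e^{i\theta A}$. Then $u^*[\hat H,u]\in\mathfrak D\otimes M_2$.

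Let $\sigma_1,\sigma_2$ be the marginals of $u(\rho_m\otimes\gamma)u^*$. For large $m$ we have $\sigma_1\in{\cal S}_m$, so
\begin{align*}
S(\sigma_1)-\beta\Tr(\sigma_1H)&\leq S(\rho_m)-\beta\Tr(\rho_mH)+1/m,\\
S(\sigma_2)-\beta\Tr(\sigma_2h)&\leq S(\gamma)-\beta\Tr(\gamma h).
\end{align*}
By subadditivity, $S(\sigma_1)+S(\sigma_2)\geq S(\rho_m)+S(\gamma)$. Hence $\beta(\rho_m\otimes\gamma)(u^*[\hat H,u])\geq-1/m$, and in the limit $(\varphi\otimes\gamma)(u^*[\hat H,u])\geq0$.

Expand in $\theta$. The first order term gives $(\varphi\otimes\gamma)([\hat H,A])=0$ for all $A$; in particular $\varphi$ is $\tau$-invariant. The second order term then gives
\begin{equation}\label{passive}
(\varphi\otimes\gamma)(A[\hat H,A])\geq0 .
\end{equation}

{\it Part 3.} For $X\in\mathfrak D$ define positive measures by
\[
\varphi(X^*\tau_t(X))=\int e^{itp}{\rm d}\mu_+(p),\qquad\varphi(\tau_t(X)X^*)=\int e^{itp}{\rm d}\mu_-(p).
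\]
They have finite moments. With $A=X\otimes e_{12}+X^*\otimes e_{21}$, inequality \eqref{passive} reads
\[
\int(p-\epsilon)\,({\rm d}\mu_+-e^{\beta\epsilon}{\rm d}\mu_-)\geq0 .
\]
Replacing $X$ by $\int f(t)\tau_t(X){\rm d}t$, with $f\in C_c^\infty(\mathbb R)$, multiplies both measures by $|\hat f|^2$. The functions $\hat f$ are dense in $C_0(\mathbb R)$, so $(p-\epsilon)(\mu_+-e^{\beta\epsilon}\mu_-)$ is a positive measure.

Let $m_\pm$ be the densities of $\mu_\pm$ with respect to $\mu_++\mu_-$. For almost every $p$ we have $(p-\epsilon)(m_+(p)-e^{\beta\epsilon}m_-(p))\geq0$ for all rational $\epsilon$. Letting $\epsilon\to p$ from both sides gives ${\rm d}\mu_+=e^{\beta p}{\rm d}\mu_-$. By polarization and the density of $\mathfrak D$, this is the KMS condition \cite[Sect.~5.3.1]{BR}.
\end{proof}

\noindent{\it Remark.} Neither M\"obius covariance nor locality enters this proof or that of Lemma \ref{free}. (In \eqref{column} one sets $X_j=0$ on the orthogonal complement of $\A(I)'\Om$.) With double cones in place of intervals, Theorem \ref{kms} therefore holds for translation covariant nets with positive energy on Minkowski spacetime of any dimension.

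\section{Final comments}

The strongest converse one could hope for is that the split property implies $Z(t)<\infty$ for {\em all} $t>0$. We have proved this only for $t>t_0$. Theorem \ref{split} uses one split inclusion, and such a hypothesis cannot give more: there are second quantization nets with the distal split property whose character diverges at high temperature \cite{DLR}. A proof for all $t$ would have to exploit inclusions of arbitrarily small inner distance.

The forward implications in \cite{BDL} do not require locality. Our converses do, through the inclusion $\A(a,b)\subset M_a\cap M_b'$ and Haag duality, and we do not know whether they hold for general non-local nets. We also make no claim that the states of Theorem \ref{kms} are locally normal, or that the constant $\pi$ in \eqref{intro2} is optimal.

\end{document}
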